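\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\def\newblock{\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Qr}[1]{\mathbf{Q}_{red}^{(#1)}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\te}{\widetilde{\varepsilon}}
\newcommand{\tw}{\widetilde{\omega}}

\begin{document}
\title[Short proofs for queues in a random environment]{Short proofs for queues in an interactive random environment}
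\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otten, Krenzler, Daduna and Kruse determined when an exponential queue and an
environment which can freeze it have a product form equilibrium. We prove their
theorem without writing down a balance equation. Splicing each arrival to a
departure splits the probability flow into one flow per queue length, and the
criterion can be read off, for finite and infinite waiting rooms at once.

For their ergodicity theorem we stop the clock while the queue is frozen. This
leaves the ordinary queue and gives an exact criterion. The same device replaces
their inductive proofs of throughput bounds by a coupling, which proves their
monotonicity conjecture for all parameters.
\end{abstract}

\maketitle

\section{Introduction and literature review}

A server which runs out of material or breaks down stops working, and often its
customers stay away until it resumes. \cite{OKDK} developed a general theory of
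such systems, largely by computing with the entries of the generator. This note
shows that two operations on the transition graph can replace most of these
computations. Their results are quoted with the numbering of the arXiv version.

\subsection{Problem setting}
The following system from \cite{OKDK} is the one to keep in mind.

\begin{example}[Production-inventory system]\label{ex:inv}
Each service at a single server consumes one item from a stock of at most $b$
items. Missing items are replaced one by one at rate $\nu$. During a stock-out
nobody is served and nobody joins the queue. Thus the queue depletes the stock,
and the stock can freeze the queue.
\end{example}

One wants to know when queue and environment are independent in equilibrium
(separability). If they are not, one asks whether an equilibrium exists and how
many customers are served per unit of time.

\subsection{Literature review}
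\subsubsection{Queues in a random environment.}
Product forms for queues with inventory and lost sales go back to
\cite{SSDKS}. \cite{KD} characterized separability when the rates of the
environment do not depend on the queue length, and we borrow their matrix
notation. The general case is Theorem~3.1 of \cite{OKDK}. Its proof, the
simplest known to us, substitutes the product form into the global balance
equations and rearranges them. The computation is done a second time for finite
waiting rooms (Theorem~4.1 there). \cite{PSS} treat a different class of
interactive environments, without simultaneous jumps.

\subsubsection{Related methods.}
Our tools are classical. For matching parts of a probability flow see
\cite{Kelly} and \cite{vD}, and for decomposing flows along circuits see
\cite{Kal}. For watching a chain on a subset and for lumping states see
\cite{KS}, and for monotone couplings see \cite{Lin}. \cite{SAH} analyse a
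lost-sales queue by regenerative arguments, and we claim no novelty for the idea
of cutting out stock-out periods. The closest precursor of
Lemma~\ref{lem:clock} is Proposition~5.1 of \cite{OKDK}, which finds the
equilibrium of the isolated queue inside that of the joint process, assuming
that the latter exists.

\subsection{Research plan}
Our first aim is the main theorem of \cite{OKDK}, the characterization of
separability. We then turn to their results on non-separable systems, whose
original proofs are much longer. No result of that article is used in our
proofs.

\subsection{Main results and techniques}
\begin{enumerate}
\item[\textbf{(i)}] Theorem~\ref{thm:sep} contains their Theorems~3.1 and~4.1 in
full. Like the original proof, ours rests on detailed balance for the isolated
queue. It uses this relation to bypass a vertex of the transition graph. The
reduced generators then appear by themselves, no equations have to be
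rearranged, and the boundaries need no separate treatment.
\item[\textbf{(ii)}] Theorem~\ref{thm:erg} contains their ergodicity criteria
(Theorem~5.7 and Corollary~5.10 there). Ergodicity is decided by the mean length
of one cycle, without a Lyapunov function. Since their statement includes an
explicit Lyapunov function, we verify that as well.
\item[\textbf{(iii)}] Theorem~\ref{thm:TH} proves their Conjecture~6.2. They
obtained special cases, in part by an induction with several dozen case
distinctions.
\end{enumerate}

\subsubsection{Structure of the article.}
Section~\ref{s:model} fixes the model. Sections~\ref{s:sep}, \ref{s:non}
and~\ref{s:TH} contain (i), (ii) and (iii). The Appendix deals with exponential
ergodicity, where the original statement needs a correction.

\subsubsection{Notations, definitions and conventions.}
State spaces are countable, and generators are conservative with finite entries.
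A process is \emph{ergodic} if its transition probabilities converge to a
probability distribution which does not depend on the initial state.

A \emph{flow} is a family of directed edges between states, with non-negative
weights. Loops and parallel edges are allowed. A flow is \emph{balanced} if at
every state the incoming and the outgoing weights have the same sum. The flow of
a measure $\pi$ under a generator $\Q$ gives weight $\pi(z)q(z,z')$ to the edge
$z\to z'$, $z\ne z'$. It is balanced exactly when $\pi\Q=0$. We use the following
textbook facts \cite[Sections~3.5 and~3.6]{Norris}.

\begin{proposition}\label{prop:std}
An irreducible non-explosive Markov process is ergodic with limit $\pi$ if and
only if $\pi$ is a probability distribution with balanced flow. In this case
$\pi$ is strictly positive. If the process is not ergodic, all its transition
probabilities tend to $0$.
\end{proposition}

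\section{The model}\label{s:model}

The queue length, or \emph{level}, ranges over $S=\N$, or over
$S=\{0,\dots,N+1\}$ if there are $N$ waiting places. The \emph{isolated queue} is
the birth-death process on $S$ with arrival rates $\lambda(n)$ and service rates
$\mu(n)$. These are positive, except that $\mu(0)=0$ and, in the finite case,
$\lambda(N+1)=0$. Its generator is denoted by $\B$. Put
\[
C:=\sum_{n\in S}\prod_{i=0}^{n-1}\frac{\lambda(i)}{\mu(i+1)}
\qquad\text{and, if }C<\infty,\qquad
\xi(n):=C^{-1}\prod_{i=0}^{n-1}\frac{\lambda(i)}{\mu(i+1)}.
\]

The countable environment space $K$ is the disjoint union of the working states
$K_W$ and the blocking states $K_B$. We are given generators $V_n=(v_n(k,\ell))$
and stochastic matrices $R_n=(r_n(k,\ell))$ on $K$. The joint process $Z=(X,Y)$
on $S\times K$, with generator $\Q$, has three kinds of transitions:
\[
\begin{array}{llll}
\text{arrival}&(n,k)\to(n+1,k)&\text{at rate }\lambda(n),&k\in K_W,\\
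\text{departure}&(n,k)\to(n-1,\ell)&\text{at rate }\mu(n)r_n(k,\ell),&k\in K_W,\\
\text{environment move}&(n,k)\to(n,\ell)&\text{at rate }v_n(k,\ell),&\ell\neq k.
\end{array}
\]
Terms with the factor $\mu(0)$ or $\lambda(N+1)$ are read as zero. We keep the
standing hypotheses of \cite{OKDK}.

\begin{assumption}
$Z$ is irreducible, and neither $Z$ nor the isolated queue explodes.
\end{assumption}

\section{Separable systems with finite or infinite waiting room}\label{s:sep}

Let $I_W$ be the diagonal matrix with entries $1_{\{k\in K_W\}}$, and put
\[
\Qr{n}:=V_n+\lambda(n)\,I_W(R_{n+1}-I),\qquad n\in S.
\]

\begin{theorem}[\citealp{OKDK}]\label{thm:sep}\leavevmode
\begin{enumerate}
\item[\textbf{(a)}] Each $\Qr{n}$ is a generator on $K$.
\item[\textbf{(b)}] For a probability distribution $\theta$ on $K$, statements
\textbf{(i)} and \textbf{(ii)} are equivalent.
\begin{enumerate}
\item[\textbf{(i)}] $Z$ is ergodic with stationary distribution
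$\pi(n,k)=\xi(n)\theta(k)$.
\item[\textbf{(ii)}] $C<\infty$, $\theta$ is strictly positive, and
$\theta\,\Qr{n}=0$ for all $n\in S$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)} Both summands are generators, because $R_{n+1}$ is stochastic.

\textbf{(b)} Both statements include $C<\infty$, so we may consider the flow of
$\pi(n,k)=\xi(n)\theta(k)$. An arrival edge $(n,k)\to(n+1,k)$ has weight
\[
\xi(n)\lambda(n)\,\theta(k)=\xi(n+1)\mu(n+1)\,\theta(k),
\]
which is the total weight of the departure edges leaving its endpoint. Hence we
can split it among these edges and splice:
\[
(n,k)\to(n+1,k)\to(n,\ell)\qquad\text{becomes}\qquad(n,k)\to(n,\ell),
\]
with weight $\xi(n)\theta(k)\,\lambda(n)r_{n+1}(k,\ell)$. The bypassed state
loses the same finite weight on its incoming and its outgoing side, and all other
totals stay as they were. Do this for every arrival edge. Each state is bypassed
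at most once, so the new flow is balanced if and only if the old one is.

All arrival and departure edges are now used up, so no edge joins different
levels. What is left on level $n$ is, apart from loops, $\xi(n)$ times the flow
of $\theta$ under $\Qr{n}$. Thus the flow of $\pi$ is balanced if and only if
$\theta\,\Qr{n}=0$ for all $n$, and Proposition~\ref{prop:std} gives both
implications.
\end{proof}

\begin{example}
In Example~\ref{ex:inv} with $S=\N$, splicing leaves on level $n$ a stock which
rises at rate $\nu$ and falls at rate $\lambda(n)$. So the product form holds
exactly when $C<\infty$ and $\lambda(n)$ is a constant $\lambda$. Then
$\theta(k)$ is proportional to $(\nu/\lambda)^k$.
\end{example}

\section{Non-separable systems}\label{s:non}

From now on $S=\N$, $K$ is finite, $K_B\neq\emptyset$, and the isolated queue is
ergodic, that is, $C<\infty$. States in $W:=\N\times K_W$ are called working and
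the others blocked.

\subsection{Stopping the clock}
Let $T$ be the first entrance time of $Z$ into $W$, and put
$\tau(n,k)=\tau_n(k):=\mathbb E_{(n,k)}T$. This vanishes on $W$. From a blocked
state $(n,k)$ the process stays in the finite set $\{n\}\times K_B$ until it
enters $W$, which it does \emph{on the same level}. By irreducibility it can
leave this finite set from each of its states, so $\tau$ is finite.

Let $\widehat Z=(\widehat X,\widehat Y)$ be the process obtained from $Z$ by
deleting all time spent in blocked states.

\begin{lemma}\label{lem:clock}
$\widehat X$ is distributed as the isolated queue. $\widehat Z$ is an ergodic
Markov process on $W$, and its stationary distribution $\widehat\pi$ has first
marginal $\xi$.
\end{lemma}

\begin{proof}
By the strong Markov property, $\widehat Z$ is the Markov process in which each
jump into a blocked state is redirected to the state where $W$ is next entered.
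It inherits irreducibility. Redirection preserves the level, so from $(n,k)$ the
level rises at total rate $\lambda(n)$ and falls at total rate $\mu(n)$, whatever
$k$ is. This proves the first claim. As levels are finite, $\widehat Z$ does not
explode. The probability of the finite set $\{n\}\times K_W$ tends to
$\xi(n)>0$, and Proposition~\ref{prop:std} gives the rest.
\end{proof}

\subsection{Ergodicity}
For $z=(n,k)\in W$ define
\begin{equation}\label{eq:g}
g(z):=\sum_{z'\notin W}q(z,z')\tau(z')
=(V_n\tau_n)(k)+\mu(n)(R_n\tau_{n-1})(k),
\qquad \bar g:=\sum_{z\in W}\widehat\pi(z)g(z).
\end{equation}
Thus $g(z)$ is the mean blocked time caused by one unit of time spent in $z$.
The constants $c_n$ of \cite{OKDK} are given by
\[
1/c_n:=\max_{k\in K_W}\max\bigl\{(V_n\tau_n)(k),\ \mu(n+1)(R_{n+1}\tau_n)(k)\bigr\}.
\]
The maximum is positive, since some transition enters $\{n\}\times K_B$. The two
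summands of $g$ in \eqref{eq:g} are at most $1/c_n$ and $1/c_{n-1}$
respectively, and the second is absent for $n=0$.

\begin{theorem}\label{thm:erg}\leavevmode
\begin{enumerate}
\item[\textbf{(a)}] $Z$ is ergodic if and only if $\bar g<\infty$. Its stationary
distribution then equals $\widehat\pi/(1+\bar g)$ on $W$.
\item[\textbf{(b)}] If $c:=\inf_n c_n>0$, then $Z$ is ergodic.
\item[\textbf{(c)}] Let $c>0$, and let $\tL\geq0$ satisfy $\B\tL\le-\te<0$
outside a finite set $\widetilde F\subset\N$. Then
$\mathcal L(n,k):=\tL(n)+\frac{\te}{4}c_n\tau_n(k)$ satisfies
$\Q\mathcal L\le-\min\{\te/2,\te c/4\}$ outside $\widetilde F\times K$, and
$\Q\mathcal L$ is finite everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)} Cut the path of $\widehat Z$ into cycles at its returns to a fixed
state, and let $m<\infty$ be their mean length. A cycle spends mean time
$m\widehat\pi(z)$ in $z$. Now put the blocked periods back. Per cycle, $Z$ jumps
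on average $m\widehat\pi(z)q(z,z')$ times from $z\in W$ to $z'\notin W$, and each
such jump adds a period of mean length $\tau(z')$. So $Z$ consists of independent,
identically distributed cycles of mean length $m(1+\bar g)$. By the strong law of
large numbers, its long-run fraction of time in $z\in W$ is
$\widehat\pi(z)/(1+\bar g)$, read as $0$ if $\bar g=\infty$. By bounded
convergence this fraction equals $\lim_t P(Z(t)=z)$, and
Proposition~\ref{prop:std} gives the claim.

\textbf{(b)} We have $g\le 2/c$.

\textbf{(c)} Rows of $\Q$ have finite support, so $\Q\mathcal L$ is finite. Put
$h(n,k):=c_n\tau_n(k)$. At a blocked state $\Q\tL=0$, and $\Q h=-c_n$ by the
first-step equation $V_n\tau_n=-1$ on $K_B$. At a working state $\Q\tL=\B\tL$,
and $\Q h\le2$ by the bounds on the two summands of $g$. Add $\Q\tL$ and
$\frac{\te}{4}\Q h$.
\end{proof}

\begin{remark}
Part (b) is Corollary~5.10 of \cite{OKDK}. Their Theorem~5.7 is (b) together with
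(c). Indeed, the existence of $\tL$ makes the isolated queue ergodic by Foster's
criterion \cite[Proposition~D.3]{KY}, so $C<\infty$ is no extra hypothesis.
\end{remark}

\section{Bounding the throughput}\label{s:TH}

Consider Example~\ref{ex:inv} with constant rates $\lambda<\mu$, so that
$K_W=\{1,\dots,b\}$ and $K_B=\{0\}$. In addition let items perish: in a state
$(n,k)$ with $k\ge1$ the stock drops by one at rate $\gamma\,(k-1+a(n))$, where
$\gamma>0$ and $a:\N\to\{0,1\}$. Write $TH(a)$ for the stationary rate of service
completions. \cite{OKDK} compare the three choices
\[
a^-(n)=1,\qquad a^o(n)=1_{\{n=0\}},\qquad a^+(n)=0.
\]
Under $a^o$ the item in production is protected from perishing. The other two
systems are separable by Theorem~\ref{thm:sep}, so their throughputs are
explicit. The conjecture $TH(a^-)\le TH(a^o)\le TH(a^+)$ is proved there for
$b=1$ and for $\mu=\gamma$, and its left half for $\lambda\le\gamma$.

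\begin{theorem}\label{thm:TH}
All these systems are ergodic. If $a\ge a'$ and $a\neq a'$, then $TH(a)<TH(a')$.
In particular, $TH(a^-)<TH(a^o)<TH(a^+)$.
\end{theorem}

\begin{proof}
A stock-out has mean length $1/\nu$, so
\[
g_a(n,k)=\nu^{-1}\,1_{\{k=1\}}\bigl(\mu 1_{\{n>0\}}+\gamma a(n)\bigr).
\]
This is bounded. Theorem~\ref{thm:erg}(a) gives ergodicity and
\[
TH(a)=\frac{\mu\,(1-\xi(0))}{1+\bar g_a}=\frac{\lambda}{1+\bar g_a}.
\]
Every stock-out ends with one item in stock. We can therefore build $\widehat Y$
from an $M/M/1$ queue $\widehat X$ and independent Poisson clocks, by applying
\[
\begin{array}{ll}
k\mapsto\max\{k-1,1\}&\text{at departures of }\widehat X,\\
k\mapsto\min\{k+1,b\}&\text{at rate }\nu,\\
k\mapsto k-1_{\{k\ge j\}}&\text{at rate }\gamma,\text{ for each }j=2,\dots,b,\\
k\mapsto\max\{k-a(\widehat X),1\}&\text{at rate }\gamma.
\end{array}
\]
These maps are non-decreasing in $k$ and non-increasing in $a$. Using the same
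queue, clocks and initial stock for $a$ and $a'$, we get
$\widehat Y\le\widehat Y'$ at all times. Hence
\[
g_a(\widehat X,\widehat Y)-g_{a'}(\widehat X,\widehat Y')
\ \ge\ \frac{\gamma}{\nu}\,1_{\{\widehat Y=1\}}\,(a-a')(\widehat X).
\]
Take expectations and let time tend to infinity. Since $\widehat\pi$ is strictly
positive, this gives $\bar g_a>\bar g_{a'}$.
\end{proof}

\section{Conclusion}
Two features of the model carry the proofs. Arrivals leave the environment
unchanged, so they can be spliced to departures, and this yields the product form
criterion. Blocked periods leave the queue length unchanged, so they can be
deleted, and this yields ergodicity and the ordering of throughputs.

\section*{Appendix}

For completeness we treat the criterion for exponential ergodicity in
Theorem~5.22 of \cite{OKDK}. The Lyapunov function and the argument are theirs,
and we only shorten the verification. We use the following criterion
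\cite[Chapter~6, Theorem~6.5]{And}. Suppose that $Z$ is ergodic, that
$\mathcal M\ge0$ vanishes on a finite set $F$ on which $\Q\mathcal M$ is finite,
and that
\begin{equation}\label{eq:drift}
\Q\mathcal M\le-1-\omega\mathcal M\quad\text{outside }F\tag{A}
\end{equation}
for some $0<\omega<\inf_{z\notin F}|q(z,z)|$. Then the transition probabilities
converge at a common exponential rate. The upper bound on $\omega$ may be
ignored: \eqref{eq:drift} forces $|q(z,z)|>\omega$ outside $F$, so $\omega/2$
qualifies.

\begin{propA}
Let $Z$ be ergodic, $m_0\in\N$, $\tw,\sigma>0$, $\alpha,\beta\in(0,1)$ and
$\tM:\N\to[0,\infty)$. For $n>m_0$ let $d_n>0$ and $\sigma_n\ge\sigma$, and
suppose that $\vartheta_n(k):=\mathbb E_{(n,k)}\int_0^Te^{\sigma_nt}\,dt$ is
finite. Put $u_n:=1_{K_W}+d_n\vartheta_n$ and $u_{m_0}:=1_{K_W}$. Assume for all
$n>m_0$ that $\B\tM(n)\le-1-\tw\tM(n)$, which forces $\tM(n)>0$, and that
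\begin{align*}
D_n:=\mu(n)\tM(n-1)R_n(u_{n-1}-1)+\tM(n)V_nu_n&\le\alpha\tw\tM(n)&&\text{on }K_W,\\
V_n1_{K_W}+1/\tM(n)-d_n&\le\beta\sigma_nd_n\vartheta_n&&\text{on }K_B.
\end{align*}
Then $\mathcal M(n,k):=1_{\{n>m_0\}}\tM(n)u_n(k)$ satisfies \eqref{eq:drift} with
$F=\{0,\dots,m_0\}\times K$ and
$\omega=\min\{(1-\alpha)\tw,(1-\beta)\sigma\}$. Hence $Z$ is exponentially
ergodic.
\end{propA}

\begin{proof}
Let $n>m_0$. Dropping the indicator from $\mathcal M$ can only increase
$\Q\mathcal M$ on level $n$. At a working state this gives
\[
\Q\mathcal M\le\B\tM(n)+D_n\le-1-(1-\alpha)\tw\mathcal M.
\]
At a blocked state the first-step equation
$V_n\vartheta_n=-1-\sigma_n\vartheta_n$ gives
\[
\Q\mathcal M=\tM(n)\bigl(V_n1_{K_W}-d_n-\sigma_nd_n\vartheta_n\bigr)
\le-1-(1-\beta)\sigma_n\mathcal M.\qedhere
\]
\end{proof}

\begin{remark}
We have made finiteness of $\vartheta_n$ an explicit hypothesis, since
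$\mathcal M$ is not defined without it. Also, the original statement takes for
$\sigma$ the infimum of the rates $-v_n(k,k)$, $k\in K_B$, whereas its proof needs
$\sigma_n\ge\sigma$. Some such condition is necessary. Take constant rates
$\lambda<\mu$, $R_n=I$, one working state, and two blocking states which swap at
rate $1$ and lead to the working state at rate $1/(n+1)$. With
$\sigma_n=1/(2n+2)$ and $d_n=1/(n+1)+1/\tM(n)$, the original hypotheses hold if
the rates into $K_B$ are small enough. But for every $\omega>0$ the blocked
periods on high levels have $\mathbb Ee^{\omega T}=\infty$, which rules out
\eqref{eq:drift} for any finite $F$.
\end{remark}

\end{document}
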